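\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{On $\overline{\partial}$-problem with branch points moving inside the support of the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the bilinear and variational relations of the $\overline{\partial}$-dressing method to branch points which move through the support of a kernel with a Carleman shift. For $n$ points they give the Darboux system in $2n$ variables, a $\tau$-function, Toda lattice equations and, under a constraint, the Lam\'e system. The same derivation yields closed equations of monodromy preserving deformation for the Dirac operator with variable mass on an arbitrary Riemannian surface. No isometries are needed.
\end{abstract}

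The $\overline{\partial}$-dressing method [\ref{zm}] obtains integrable equations from the dependence of a kernel on parameters. Konopelchenko [\ref{kon}] derived bilinear relations for the Cauchy-Baker-Akhiezer (CBA) function and deduced from them that the motion of a pole of the dressing factor obeys the continuous Darboux system (see also [\ref{bk}-\ref{nij}]). The pole has to stay in a domain where the kernel vanishes, because the derivation uses analyticity there. This excludes, for instance, the region occupied by the spectral data of the KP-II equation [\ref{abf}].

A related restriction occurs for the massive Dirac operator with branch points. Its deformation equations are known for constant mass on the plane [\ref{smj},\ref{pal},\ref{park}], the Poincar\'e disc [\ref{pbt}] and the cylinder [\ref{lis}], and they are derived with the help of isometries. Lisovyy [\ref{lis}] asked whether such a theory exists on an arbitrary surface, and suggested that the surface should be homogeneous. Cut-off and variable masses were studied recently in [\ref{bmw},\ref{pvw}], but we know of no closed deformation equations for them. The closest results without symmetry are the massless systems on Hurwitz spaces in the branch points and their conjugates [\ref{shr}], and the quadratic identities for the Ising model on a lattice [\ref{perk}].

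In this letter both restrictions are removed. We show that each branch point carries two variables, and that the Darboux system holds in all $2n$ of them for arbitrary smooth potentials. The potentials enter only through one explicit term in the equations for the $\tau$-function. The main result is (\ref{var})-(\ref{dar}). It is proved under a solvability condition, which we then verify for generic kernels, for KP-II data and for Dirac operators on surfaces. The method of comparing leading coefficients at the branch points is that of [\ref{smj}], and the use of a space of boundary values follows [\ref{pal}].

We consider the scalar problem
\begin{equation}
\frac{\partial\chi(\lambda,\mu)}{\partial\overline\lambda}=\pi\delta(\lambda-\mu)+\iint_{\mathbb C}d^2\nu\,\chi(\nu,\mu)\,g(\nu)R(\nu,\lambda)g^{-1}(\lambda),\label{db}
\end{equation}
with $\chi\to0$ as $\lambda\to\infty$, where
\begin{equation}
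R(\nu,\lambda)=r(\lambda)\,\delta(\nu-\varphi(\lambda))+R_0(\nu,\lambda),\qquad g(\lambda)=\prod_J(\lambda-b_J)^{\alpha_J}.\label{ker}
\end{equation}
Here $r$ and $R_0$ are bounded and compactly supported. The Carleman shift $\varphi$ is a smooth orientation reversing involution of $\mathbb C$, for example $\varphi(\lambda)=\overline\lambda$. Capital indices run over $1,\dots,n,\bar1,\dots,\bar n$, and $\bar{\bar i}=i$. The points $b_i=a_i$, $b_{\bar i}=\varphi(a_i)$ are distinct, and the complex exponents satisfy
\begin{equation}
\alpha_J\notin\mathbb Z,\qquad \alpha_J+\alpha_{\bar J}\in\mathbb Z .\label{exp}
\end{equation}
Let $G$ be a union of small smooth topological discs $G_J\ni b_J$ with disjoint closures and $G_{\bar J}=\varphi(G_J)$. We assume that $R_0$ vanishes when one of its arguments is in $G$, and that $r$ is smooth on the closure of $G$. \emph{The function $r$ need not vanish in $G$.} By (\ref{exp}) the ratio $g(\varphi(\lambda))/g(\lambda)$ is single-valued, and we fix a branch of it. In the term with $R_0$ we take a branch of $g$ whose cuts outside $G$ do not depend on $a=(a_1,\dots,a_n)$.

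Put $\psi=g\chi$. On the closure $U_i$ of $G_i$ introduce the functions $\lambda_i=\lambda$, $\lambda_{\bar i}=\varphi(\lambda)$ and $\psi_J=\psi(\lambda_J)$, $J=i,\bar i$. Since $\lambda_i$ and $\lambda_{\bar i}$ define opposite orientations, $d\lambda_i\wedge d\lambda_{\bar i}\neq0$. Let $d_i,d_{\bar i}$ be the dual vector fields, $d_J\lambda_K=\delta_{JK}$. For $\mu$ outside $U=\bigcup U_i$ and $\varphi(U)$, equation (\ref{db}) in $G$ becomes
\begin{equation}
(D\psi)_J\equiv d_{\bar J}\,\psi_J-p_J\,\psi_{\bar J}=0,\label{D}
\end{equation}
with $p_J=(r/\varphi_{\overline\lambda})(\lambda_J)$. Both components on $U_i$ have the monodromy $e^{2\pi i\alpha_i}$ around $a_i$. Let $E$ be the space of boundary values of $g\chi$, where $\chi$ solves the homogeneous equation outside $G$, is locally $H^1$ up to $\partial G$ and vanishes at infinity. This space does not depend on $a$. Indeed, the ratio of two functions $g$ is holomorphic and nonzero outside $G$, including at infinity.

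From now on we use only the following data, none of which depends on $a$: the discs $U_i$, two smooth embeddings $\lambda_i,\lambda_{\bar i}:U_i\to\mathbb C$ of opposite orientations with images $\overline{G_i},\overline{G_{\bar i}}$, \emph{arbitrary} smooth potentials $p_J$, the exponents (\ref{exp}), and a subspace $E\subset H^{1/2}(\partial U)$ of multivalued boundary values. For $J=i,\bar i$ we write
\[
b_J=\lambda_J(a_i),\qquad w_J=\lambda_J-b_J,\qquad \rho_J=\rho_{\bar J}=p_J(a_i)\,p_{\bar J}(a_i).
\]
The branches of $\log w_J$ are continuous in $a$. We denote by $\partial_J$ the field $d_J$ acting on $a_i$, so that $\partial_Jb_K=\delta_{JK}$. For $\lambda_{\bar i}=\overline{\lambda_i}$ these are the derivatives $\partial/\partial a_i$ and $\partial/\partial\overline a_i$.

We first find the solutions of (\ref{D}) which replace the powers $w_J^\kappa$. Fix $J$ and $\kappa\in\alpha_J+\mathbb Z$, and write $w=w_J$, $w'=w_{\bar J}$. The Taylor series of a smooth function at $a_i$ is a power series in $w,w'$. The substitution $(\psi_J,\psi_{\bar J})=(w^\kappa\xi,\,w^{\kappa+1}\eta)$ gives
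\begin{equation}
\frac{\partial\xi}{\partial w'}=w\,p_J\,\eta,\qquad\Big(\kappa+1+w\frac{\partial}{\partial w}\Big)\eta=p_{\bar J}\,\xi .\label{rec}
\end{equation}
Since $\kappa\notin\mathbb Z$, the condition $\xi|_{w'=0}=1$ determines the formal series $\xi,\eta$ degree by degree, and $\eta=p_{\bar J}(a_i)/(\kappa+1)+\dots$. We call this formal solution the mode $e^J_\kappa$.

Consider any formal solution whose components are power series times $w^\kappa$. It is determined by the restriction of $\psi_J$ to $w'=0$. Indeed, if this restriction is zero, the terms of lowest degree satisfy $\partial\psi_J/\partial w'=0$ and $\partial\psi_{\bar J}/\partial w=0$, and so they vanish. Hence the solution with the restriction $\sum c_\kappa w^\kappa$ is $\sum c_\kappa e^J_\kappa$. The derivatives of a mode with respect to $a_i$ are formal solutions of this kind, because $D$ does not depend on $a$. Restricting them to $w'=0$ and using (\ref{rec}), one finds
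\begin{equation}
\partial_Je^J_\kappa=-\kappa\,e^J_{\kappa-1},\qquad\partial_{\bar J}\,e^J_\kappa=-\frac{\rho_J}{\kappa+1}\,e^J_{\kappa+1}+\dots,\label{dm}
\end{equation}
where the dots stand for multiples of $e^J_{\kappa+2},e^J_{\kappa+3},\dots$. By Borel's lemma we can realize $\xi,\eta$ by smooth functions of $(\lambda,a)$ supported in the interior of $U_i$. Then $e^J_\kappa$ is an actual function, $De^J_\kappa$ vanishes to infinite order at $a_i$, and (\ref{dm}) holds asymptotically.

To expand actual solutions we use weighted spaces, as in [\ref{kond}]. Let $\cL_N$ consist of the multivalued $f$ with $|w|^{-N}f\in L^2$. Let $\cH_N$ consist of the $\psi\in\cL_{N+1}$ with $\nabla\psi\in\cL_N$. The norms are computed on slit discs. Thus $w^\kappa\in\cH_N$ exactly when $\re\kappa>N$. All weights are taken outside the sets $\re\alpha_J+\mathbb Z$. \emph{If $N_0<N$, $\psi\in\cL_{N_0+1}$ and $D\psi\in\cL_N$ near $a_i$, then near this point}
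\begin{equation}
\psi=\sum_{J=i,\bar i}\ \sum_{N_0<\re\kappa<N}c^J_\kappa(\psi)\,e^J_\kappa\pmod{\cH_N}.\label{ex}
\end{equation}

To prove this, put $w=e^{t+i\theta}$. Then $2\overline w\,\partial/\partial\overline w=\partial_t+i\partial_\theta$. On $e^{(N+iy)t+i\kappa\theta}$ this operator acts as multiplication by $N+iy-\kappa$, whose modulus is at least a positive constant times $1+|y|+|\kappa|$. By Plancherel's formula, $\partial/\partial\overline w:\cH_N\to\cL_N$ is therefore invertible on the punctured plane. Now take $N_0<N_1\le\min(N_0+1,N)$. The field $d_{\bar J}$ is a nonvanishing multiple of $\partial/\partial\overline{w_J}$, and $d_{\bar J}\psi_J\in\cL_{N_1}$ by (\ref{D}). So $\psi_J$ is an element of $\cH_{N_1}$ plus a holomorphic function $\sum_{\re\kappa>N_0}c_\kappa w_J^\kappa$. A mode differs from its leading term $w_J^\kappa$ by terms which are one order higher. Hence subtraction of the modes with $\re\kappa<N_1$ leaves an element of $\cH_{N_1}$ whose image under $D$ is still in $\cL_N$. Finitely many such steps give (\ref{ex}). The coefficients are unique, because the leading terms of the modes are independent.

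The problem dual to (\ref{D}) is $d_{\bar J}\psi^*_J=-p_{\bar J}\psi^*_{\bar J}$, with the exponents $-\alpha_J$. It has the same form, and so has its own modes. \emph{Solutions of the two problems which belong to some $\cH_N$ satisfy the bilinear relation}
\begin{equation}
\frac1{2\pi i}\sum_J\oint_{\partial G_J}\psi_J\,\psi^*_J\,d\lambda_J=\sum_J\sum_\kappa c^J_\kappa(\psi)\,c^J_{-\kappa-1}(\psi^*).\label{bil}
\end{equation}
Indeed, the form $\Omega=\psi_i\psi_i^*d\lambda_i-\psi_{\bar i}\psi^*_{\bar i}d\lambda_{\bar i}$ is single-valued and closed. The left side is the sum of its integrals over the $\partial U_i$, divided by $2\pi i$. When the contour shrinks to $a_i$, the remainders in (\ref{ex}) drop out for large $N$. So it suffices to consider a pair of formal modes with lower indices $\kappa,\kappa^*$. For such a pair $\Omega$ is a closed series of single-valued terms
\[
w^x w'^{\,y}\big(A_{xy}\,dw/w+A'_{xy}\,dw'/w'\big).
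\]
Closedness means $yA_{xy}=xA'_{xy}$, so each term is exact unless $x=y=0$. If the modes have different upper indices, $x$ is not an integer. If both have the index $J$, the normalization $\xi|_{w'=0}=1$ shows that the term with $x=y=0$ is $\pm\delta_{\kappa+\kappa^*,-1}\,dw_J/w_J$, where the sign is the orientation of $\lambda_J$. This proves (\ref{bil}).

We now specify the behaviour of $\psi$ at the moving points. Fix a positive $N$ larger than all $\re\alpha_J$. We call $\psi$ \emph{admissible} if
\begin{equation}
\psi=\sum_J\ \sum_{\kappa\in\alpha_J+\mathbb Z_{\ge0},\ \re\kappa<N}c^J_\kappa\,e^J_\kappa+\psi^r,\qquad\psi^r\in\cH_N .\label{adm}
\end{equation}
The CBA function is the solution of (\ref{db}) with admissible $g\chi$. For $r=0$ in $G$ this is the usual regularity of $\chi$ at the points $b_J$. Let $\cA_N$ be the space of admissible functions with boundary values in $E$, with the norm $\sum|c^J_\kappa|+\|\psi^r\|_{\cH_N}$. Our solvability condition is
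\[
D:\cA_N\to\cL_N\quad\mbox{has a bounded inverse.}\eqno{\rm(S)}
\]
It implies that $\cA_N$ is complete. By (\ref{ex}) and the closed graph theorem it persists when $N$ is increased.

Under (S) there is a unique solution $X_J$ of (\ref{D}) with $X_J-e^J_{\alpha_J-1}\in\cA_N$. Also, for any fixed $H^1$ function $\psi^0$ supported near $\partial U$, there is a unique solution $\Psi$ with $\Psi-\psi^0\in\cA_N$. The function $g(\lambda)\chi(\lambda,\mu)g^{-1}(\mu)$ is such a $\Psi$, since its values for two positions of $a$ differ outside $G$ by a solution of the homogeneous problem. We put
\begin{equation}
B_{JK}=c^K_{\alpha_K}(X_J),\qquad\beta_{JK}=-\alpha_KB_{JK},\qquad Y_K=-\alpha_K\,c^K_{\alpha_K}(\Psi).\label{def}
\end{equation}

Our main result is the following. \emph{Let {\rm(S)} hold at some position of the points. Then it holds in a neighbourhood of this position, the functions {\rm(\ref{def})} are smooth there, and}
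\begin{gather}
\partial_K\Psi=Y_K\,X_K,\label{var}\\
\partial_KX_J=\beta_{JK}X_K,\qquad\partial_KY_J=Y_K\,\beta_{KJ}\qquad(K\ne J),\label{lin}\\
\partial_K\beta_{JL}=\beta_{JK}\,\beta_{KL}-\delta_{JL}\,\delta_{K\bar J}\,\rho_J\qquad(K\ne J,L).\label{dar}
\end{gather}
\emph{In particular, for arbitrary potentials the functions $\beta_{JK}$, $J\neq K$, solve the Darboux system in the $2n$ variables $b_J$.}

We begin the proof with smoothness. Let (S) hold at $a^0$. Choose diffeomorphisms $\Phi_a$ of $U$ which depend smoothly on $a$, equal the identity near $\partial U$ and for $a=a^0$, and take $a_i^0$ to $a_i$. The pull-back by $\Phi_a$ identifies the spaces $\cH_N,\cL_N$ at $a$ with those at $a^0$ and preserves the boundary condition. It turns $D$ into a first order operator with coefficients smooth in $(\lambda,a)$. The functions $(De^J_\kappa)\circ\Phi_a$ and all their $a$-derivatives vanish to infinite order at $a^0_i$. Thus
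\[
(c,\ \psi^r\circ\Phi_a)\longmapsto(D\psi)\circ\Phi_a
\]
is a smooth family of bounded operators between fixed Banach spaces. It is invertible near $a^0$, with a smooth inverse. Consequently, for $\psi=X_J$ or $\Psi$, the coefficients $c^L_\kappa$ are smooth in $a$, and $\psi^r\circ\Phi_a$ is a smooth function with values in $\cH_N$. This holds for every large $N$.

The derivative $\partial_K\psi^r$ at fixed $\lambda$ differs from $(\partial_K(\psi^r\circ\Phi_a))\circ\Phi_a^{-1}$ by a first derivative of $\psi^r$ along a field vanishing near $\partial U$. Therefore it belongs to $\cL_N$ and has its boundary value in $E$. The function $\partial_K\psi$ solves (\ref{D}) away from the points $a_i$, so it has an expansion (\ref{ex}). Since $N$ is arbitrary, this expansion is obtained by termwise differentiation. With (\ref{dm}) we get
\begin{equation}
c^L_\kappa(\partial_K\psi)=\partial_Kc^L_\kappa-\delta_{KL}(\kappa+1)\,c^L_{\kappa+1}-\delta_{K\bar L}\Big(\frac{\rho_L}{\kappa}\,c^L_{\kappa-1}+\dots\Big),\label{dc}
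\end{equation}
where $c^L_\kappa=c^L_\kappa(\psi)$ and the dots contain only $c^L_{\kappa-2},c^L_{\kappa-3},\dots$.

The potentials appear in (\ref{dc}) only in the last term, which raises the order and so creates no new singularity. For $\psi=\Psi$, the only non-admissible mode in $\partial_K\psi$ is $e^K_{\alpha_K-1}$, with the coefficient $Y_K$. Hence $\partial_K\Psi-Y_KX_K$ is a solution in $\cA_N$, and it is zero by (S). For $\psi=X_J$ and $K\ne J$ the same is true with $\beta_{JK}$ in place of $Y_K$, because $c^J_{\alpha_J-1}=1$ is constant. This gives (\ref{var}) and the first equation (\ref{lin}). Now take the coefficient of $e^L_{\alpha_L}$, $L\neq K$, in these two equations. We have $c^L_{\alpha_L-1}(\Psi)=0$ and $c^L_{\alpha_L-1}(X_J)=\delta_{JL}$, so (\ref{dc}) gives
\[
\partial_Kc^L_{\alpha_L}(\Psi)=Y_KB_{KL},\qquad\partial_KB_{JL}-\delta_{K\bar L}\,\delta_{JL}\,\frac{\rho_L}{\alpha_L}=\beta_{JK}B_{KL}.
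\]
Multiplication by $-\alpha_L$ completes the proof.

By (\ref{dar}), $\partial_K\beta_{JJ}$ is symmetric in $J$ and $K$. So there is locally a function $\tau$, unique up to a constant factor, with
\begin{equation}
d\log\tau=-\sum_J\beta_{JJ}\,db_J,\qquad\partial_J\partial_K\log\tau=-\beta_{JK}\beta_{KJ}+\delta_{K\bar J}\,\rho_J\quad(J\ne K).\label{tau}
\end{equation}

If $r=0$ in $G$, the modes are the powers $w_J^\kappa$. Then $\beta_{JK}=-\alpha_K\,g_K\,\chi(b_K,b_J)/g_J$ for $J\neq K$, where $g_J$ is the value of $g/w_J^{\alpha_J}$ at $b_J$. In this case (\ref{dar}) is the continuous Darboux system of [\ref{kon}], written for general exponents, and all functions are holomorphic in the $b_J$. In the general case the matrix $\beta$ determines $\rho_J$ through (\ref{dar}). For $\varphi(\lambda)=\overline\lambda$ it is therefore not even real analytic unless $r(a)r(\overline a)$ is.

Discrete equations arise from integer shifts of the exponents. Fix $J\ne K$, and mark with a prime the quantities with $\alpha_J'=\alpha_J-1$, $\alpha_K'=\alpha_K+1$ and the same $E$. \emph{If {\rm(S)} holds for $\alpha$, then it holds for $\alpha'$ exactly when $B_{JK}\ne0$. In this case, for $L,M\notin\{J,K\}$,}
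\begin{equation}
B'_{LM}=B_{LM}-\frac{B_{LK}B_{JM}}{B_{JK}},\qquad B'_{KJ}=\frac1{B_{JK}},\qquad\tau'=B_{JK}\,\tau .\label{dis}
\end{equation}
Indeed, for large $N$ both $\cA_N$ and $\cA_N'$ are hyperplanes in $\cA_N\oplus\mathbb C\,e^J_{\alpha_J-1}$. On this space $D$ is onto, with the kernel spanned by $X_J$, and $X_J\notin\cA'_N$ means $B_{JK}\ne0$. Comparing singularities, one gets
\[
X'_K=X_J/B_{JK},\qquad X'_L=X_L-B_{LK}X_J/B_{JK},
\]
which proves the first two formulae. The last one is equivalent to
\begin{equation}
\alpha'_LB'_{LL}-\alpha_LB_{LL}=\partial_L\log B_{JK}\qquad\mbox{for all }L.\label{sh}
\end{equation}
For $L\notin\{J,K\}$ this follows from the first formula (\ref{dis}) and (\ref{dar}). For $L=K$, the coefficient of $e^K_{\alpha_K}$ in $\partial_KX_J=\beta_{JK}X_K$ gives, by (\ref{dc}),
\[
\partial_KB_{JK}-(\alpha_K+1)\,c^K_{\alpha_K+1}(X_J)=-\alpha_KB_{JK}B_{KK}.
\]
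Since $c^K_{\alpha_K+1}(X_J)=B_{JK}B'_{KK}$, this is (\ref{sh}). The case $L=J$ is the same computation for the inverse shift, together with $B'_{KJ}=1/B_{JK}$.

The shifts (\ref{dis}) are the Laplace transformations of the Darboux system (compare [\ref{dol}]). Let $\tau_s$ correspond to the exponents $\alpha_J-s$, $\alpha_K+s$, normalized by (\ref{dis}). As long as the shifts are defined, (\ref{tau}) becomes the Toda lattice
\begin{equation}
\partial_J\partial_K\log\tau_s=-(\alpha_J-s)(\alpha_K+s)\,\frac{\tau_{s+1}\tau_{s-1}}{\tau_s^2}+\delta_{K\bar J}\,\rho_J .\label{toda}
\end{equation}
This is nontrivial already for one point. For $\lambda_{\bar1}=\overline{\lambda_1}$ and $\alpha_1=-\alpha_{\bar1}=\alpha$, with $\tau$ labelled by $\alpha$, it reads
\[
\frac{\partial^2\log\tau_\alpha}{\partial a\,\partial\overline a}=\alpha^2\,\frac{\tau_{\alpha+1}\tau_{\alpha-1}}{\tau_\alpha^2}+\rho(a).
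\]
As a check, for constant $\rho$ this equation is satisfied by $\rho^{\alpha^2/2}/\big(\mathsf G(1+\alpha)\mathsf G(1-\alpha)\big)$, where $\mathsf G$ is the Barnes function. This is the known one-point function of the sine-Gordon model at the free fermion point [\ref{lz},\ref{bmw}].

We now verify (S) in three situations. First, replace $R$ in (\ref{db}) by $\varepsilon R$. \emph{For any $r,R_0,\varphi,a$ and exponents as above, {\rm(S)} holds for all $\varepsilon\in\mathbb C$ outside a discrete set.}

To see this, take a disc $\Delta$ containing $G$ and the supports of the data. Let the operator of the homogeneous problem (\ref{db}) act on the functions $\chi$ which are locally $H^1$ away from the $b_J$, are holomorphic outside $\Delta$, vanish at infinity, and have admissible $g\chi$. Its values are the functions $f$ supported in $\Delta$ which are square integrable outside $G$ and have $gf\in\cL_N$ in $G$. For $\varepsilon=0$ it is invertible. The Cauchy transform of $f$ is a locally $H^1$ solution, which is admissible by (\ref{ex}) and unique by Liouville's theorem. In (\ref{adm}) the modes may be replaced by sufficiently long truncations, which are polynomial in $\varepsilon$. The operator then depends polynomially on $\varepsilon$ and differs from its value at $\varepsilon=0$ by a compact operator. Indeed, the modes contribute a term of finite rank, $R_0$ is Hilbert-Schmidt, and the embeddings $\cH_N\subset\cL_N$ and $H^1\subset L^2$ on bounded regions are compact. The analytic Fredholm theorem gives invertibility outside a discrete set. Taking $f$ supported in $G$ we obtain (S), because a function with boundary value in $E$ extends by an exterior solution.

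Second, consider data of KP-II type: $\varphi(\lambda)=\overline\lambda$, $R_0=0$ and $r(\overline\lambda)=\overline{r(\lambda)}$, with $r$ smooth off the real axis. \emph{If the $\alpha_i=-\alpha_{\bar i}$ are purely imaginary and nonzero, then {\rm(S)} holds for all distinct points $a_i$ in the upper half-plane, with no smallness condition on $r$.} Thus one gets smooth solutions of the Darboux system on the whole universal cover of the configuration space.

The operator just considered has index zero, so we only need uniqueness. The homogeneous equation is
\[
\frac{\partial\chi(\lambda)}{\partial\overline\lambda}=r_a(\lambda)\,\chi(\overline\lambda),\qquad r_a=r\prod_J|\lambda-b_J|^{-2\alpha_J},
\]
where $r_a$ is bounded and $r_a(\overline\lambda)=\overline{r_a(\lambda)}$. An admissible solution is bounded near the $b_J$, so it satisfies this equation across these points and is continuous. The map $\chi(\lambda)\mapsto\overline{\chi(\overline\lambda)}$ preserves solutions. Hence $\chi=\chi_1+i\chi_2$ with $\partial\chi_k/\partial\overline\lambda=r_a\overline{\chi_k}$. For a bounded compactly supported coefficient, a continuous solution of such an equation which vanishes at infinity is zero [\ref{vek}]. So $\chi=0$.

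Third, let $\Sigma$ be any Riemannian surface with a spin structure, and let $m$ be a smooth function on it with $0<m_0\le m\le m_1$. Twist the spinors by a flat unitary line bundle with the monodromies $e^{2\pi i\alpha_i}$, $0<\alpha_i<1$, around the points $a_i$. The bundle is kept fixed outside $U$. Take isothermal coordinates $\lambda_i$, with the metric $e^{2\sigma}|d\lambda_i|^2$, and put $\lambda_{\bar i}=\overline{\lambda_i}$, $\alpha_{\bar i}=-\alpha_i$. Let $T$ be the $L^2$-closure of the operator $e^{-\sigma}\partial/\partial\overline\lambda$ on smooth spinors of positive chirality with compact support in the punctured surface. The Dirac operator $A(u,v)=(-T^*v,\,Tu)$ is skew-adjoint. In $U$ the equation $A\psi=m\psi$ is (\ref{D}) with $p_J=me^\sigma$. Let $E$ consist of the boundary values of its solutions outside $U$ which are $H^1$ up to $\partial U$ and belong to the domain of $A$ after being cut off near $\partial U$. This space does not depend on $a$. \emph{Then {\rm(S)} holds for all distinct points $a_i\in\Sigma$.}

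Indeed, $\re\langle(A-m)\psi,\psi\rangle\le-m_0\|\psi\|^2$, and the same holds for the adjoint operator. So $A-m$ has a bounded inverse in $L^2$. For $u$ with compact support in a punctured disc one has $\|\nabla u\|=2\|\partial u/\partial\overline w\|$. The Fourier expansion in the angle gives
\[
\|u/|w|\,\|\le\|\nabla u\|/\min(\alpha_i,1-\alpha_i).
\]
Hence near $a_i$ the domain of $T$ is $\cH_0$. For a right side in $\cL_N$, the $L^2$ solution has the expansion (\ref{ex}) with $N_0=-1$. The only non-admissible mode in it is $e^i_{\alpha_i-1}$, and this is excluded by $u\in\cH_0$. Conversely, an admissible function has $u\in\cH_0$ and $v,\ \partial v/\partial w\in L^2$, so it lies locally in the domain of $A$. This gives existence and uniqueness in $\cA_N$, and the closed graph theorem gives the bound.

Thus (\ref{var})-(\ref{toda}) hold on every such surface, with $\rho_i=(m^2e^{2\sigma})(a_i)$, and $\Psi$ may be taken to be a column of the Green function. For the plane with constant mass this is the setting of [\ref{smj},\ref{pal}]. For $n\ge2$ the off-diagonal equations (\ref{dar}) form a closed system which contains neither the metric nor the mass. In this sense the question of [\ref{lis}] has a positive answer.

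Finally, the bilinear relation (\ref{bil}) allows one to treat constraints. Suppose that {\rm(S)} holds, that
\begin{equation}
\alpha_i=-\alpha_{\bar i}=\tfrac12,\qquad p_{\bar J}=-p_J,\label{con}
\end{equation}
and that the left side of (\ref{bil}) vanishes whenever both boundary values are in $E$. \emph{Then the $n\times n$ matrix $O_{il}=\sqrt{-1}\,B_{i\bar l}$ is complex orthogonal, and the block $\beta_{ik}$ solves the Lam\'e system of $n$-orthogonal coordinates} (see [\ref{zak}]). That is, in addition to (\ref{dar}),
\begin{equation}
\partial_i\beta_{ik}+\partial_k\beta_{ki}+\sum_{l\neq i,k}\beta_{li}\,\beta_{lk}=0,\qquad i\ne k,\label{lame}
\end{equation}
where the indices run over $1,\dots,n$.

Indeed, under (\ref{con}) the dual problem coincides with (\ref{D}), so we may put $\psi=X_i$, $\psi^*=X_k$ in (\ref{bil}). These functions contain no modes below $\kappa=-1/2$. Therefore
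\[
\delta_{ik}+\sum_lB_{i\bar l}B_{k\bar l}=0 .
\]
By (\ref{dar}) the rows of $O$ satisfy $\partial_kO_i=\beta_{ik}O_k$ for $k\ne i$. Their orthonormality then gives $\partial_iO_i=-\sum_{l\ne i}\beta_{li}O_l$. The component of the identity $\partial_k\partial_iO_i=\partial_i\partial_kO_i$ along $O_k$ is (\ref{lame}).

For the problem (\ref{db}) with $\varphi(\lambda)=\overline\lambda$, the conditions on $p_J$ and $E$ hold when the kernel is antisymmetric, that is, $r(\overline\lambda)=-r(\lambda)$ and $R_0(\nu,\lambda)=-R_0(\lambda,\nu)$. The condition on $E$ follows from Stokes' formula outside $G$. They also hold for the Dirac operator with arbitrary mass as above, if $\Sigma$ is complete and all holonomies are $\pm1$. In this case one takes $(\psi_i,\psi_{\bar i})=(u,\sqrt{-1}\,v)$. Then $\Omega=uu^*d\lambda+vv^*d\overline\lambda$ is a closed integrable form outside $U$, and its boundary integral vanishes by completeness. This is the monodromy of the fermionic observables of the near-critical Ising model.

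We have not treated integer exponents at points where $r\neq0$, for which the modes contain logarithms. The function $\tau$ is defined here by (\ref{tau}), and we do not identify it with a determinant or with a lattice correlation function. Also, without isometries one obtains a system of partial differential equations, and not its finite-dimensional reductions of Painlev\'e type.

\begin{center}
\textbf{References}
\end{center}

\begin{enumerate}
\item\label{zm} Zakharov V.E. and Manakov S.V., 1985, Funct. Anal. Appl., \textbf{19}, 89.
\item\label{kon} Konopelchenko B.G., 2000, \textit{On $\overline\partial$-problem and integrable equations}, arXiv:nlin/0002049.
\item\label{bk} Bogdanov L.V. and Konopelchenko B.G., 1998, J. Math. Phys., \textbf{39}, 4683.
\item Konopelchenko B.G. and Martinez Alonso L., 1999, Phys. Lett. A, \textbf{258}, 272.
\item\label{nij} Nijhoff F.W., 2023, Lett. Math. Phys., \textbf{113}, 27.
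\item\label{abf} Ablowitz M.J., Bar Yaacov D. and Fokas A.S., 1983, Stud. Appl. Math., \textbf{69}, 135.
\item\label{smj} Sato M., Miwa T. and Jimbo M., 1979, Publ. RIMS Kyoto Univ., \textbf{15}, 577, 871.
\item\label{pal} Palmer J., 1993, Pacific J. Math., \textbf{160}, 259.
\item\label{park} Park S.C., 2022, \textit{On isomonodromic deformation of massive Ising spinors}, arXiv:2211.13468.
\item\label{pbt} Palmer J., Beatty M. and Tracy C.A., 1994, Commun. Math. Phys., \textbf{165}, 97.
\item\label{lis} Lisovyy O., 2005, Commun. Math. Phys., \textbf{255}, 61; arXiv:hep-th/0312277.
\item\label{bmw} Bauerschmidt R., Mason S. and Webb C., 2025, \textit{Twisted Dirac operators and fractional correlations of the massless sine-Gordon model at the free fermion point}, arXiv:2508.14806.
\item\label{pvw} Park S.C., Virtanen T. and Webb C., 2025, \textit{Near-critical Ising, sine-Gordon at the free fermion point, and bosonization}, arXiv:2512.11304.
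\item\label{shr} Shramchenko V., 2005, Commun. Math. Phys., \textbf{256}, 635.
\item\label{perk} Perk J.H.H., 1980, Phys. Lett. A, \textbf{79}, 3.
\item\label{kond} Kondrat'ev V.A., 1967, Trans. Moscow Math. Soc., \textbf{16}, 227.
\item\label{dol} Doliwa A., Ma\~nas M., Martinez Alonso L., Medina E. and Santini P.M., 1999, J. Phys. A: Math. Gen., \textbf{32}, 1197.
\item\label{lz} Lukyanov S. and Zamolodchikov A., 1997, Nucl. Phys. B, \textbf{493}, 571.
\item\label{vek} Vekua I.N., 1962, \textit{Generalized Analytic Functions}, (Oxford, Pergamon).
\item\label{zak} Zakharov V.E., 1998, Duke Math. J., \textbf{94}, 103.
\end{enumerate}

\end{document}
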